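\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\ZZ{{\mathbb Z}}
\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}\def\cV{{\mathcal V}}\def\cW{{\mathcal W}}
\def\bfr{{\mathbf r}}\def\bfy{{\mathbf y}}\def\Sum{{\sf sum}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Relations and syzygies for quotients of elliptic algebras]{Relations and syzygies for the twisted homogeneous coordinate rings of Feigin and Odesskii's elliptic algebras}
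\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic algebra $Q_{n,k}(E,\tau)$ maps to a twisted homogeneous coordinate ring $B$ of its characteristic variety $X_{n/k}$. Let $A$ be the algebra defined by the quadratic relations of $B$. For all $n$, $k$, $E$, and $\tau$, we prove that $A$ is Koszul, compute its Hilbert series in terms of descents of permutations, and find the exact number of relations in each degree of a minimal presentation of $B$. For a class of pairs $(n,k)$ containing all those for which $X_{n/k}$ is a power or a symmetric power of $E$, the kernel of $A\to B$ has a linear resolution. This gives a closed formula for all graded Betti numbers of the trivial $B$-module. An example shows that the resolution is not linear for every $(n,k)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The three-dimensional Sklyanin algebra can be recovered from a twisted homogeneous coordinate ring of a plane cubic by discarding one cubic relation. The result is a Koszul algebra, and it controls the homological algebra of the twisted ring. This paper finds the corresponding picture for the rings attached to the algebras $Q_{n,k}(E,\tau)$ of Feigin and Odesskii \cite{FO}.

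\subsection{The contents of this paper}
Fix coprime integers $n>k\ge1$, an elliptic curve $E=\CC/\Lambda$, and $\tau\in\CC$. Write $n/k=[n_1,\ldots,n_g]$ as a negative continued fraction with all $n_a\ge2$. Chirvasitu, Kanda, and Smith study a homomorphism
\[
\Psi_{n/k}:Q_{n,k}(E,\tau)\longrightarrow B:=B(X_{n/k},\sigma',\cL'_{n/k})
\]
that is bijective in degree one. When $X_{n/k}$ is $E^g$ or $S^gE$, they prove that it is onto and that $B$ has no minimal relations of degree greater than three \cite[Thm.~1.1]{CKS}.

Put $V=B_1$ and define
\[
A:=TV/\big(\ker(V\otimes V\to B_2)\big),\qquad J:=\ker(A\to B).
\]
Thus $A$ is the quotient of $Q_{n,k}(E,\tau)$ by the ideal generated by the quadratic part of $\ker\Psi_{n/k}$. Our formulas use the sequence $\bfr=(r_1,\ldots,r_e)$ defined by
\[
j(a):=1+\sum_{b<a}(n_b-2)\quad(1\le a\le g+1),\qquad e:=j(g+1),\qquad r_j:=\#\{a\mid j(a)=j\}.
\]
For instance, $[3]$, $[4]$, and $[3,2,3]$ give $(1,1)$, $(1,0,1)$, and $(1,2,1)$. Always $r_1,r_e\ge1$. Let $\beta_m(x)$ be $\binom{x+m-1}{m-1}$ if $x\ge0$ and $0$ if $x<0$. Let $\des w$ be the number of descents of a permutation $w$, and let $H_A$ and $H_B$ denote Hilbert series.

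\begin{theorem}\label{main}
The following hold for all $n$, $k$, $E$, and $\tau$, and all $m\ge1$.
\begin{enumerate}
\item $\Psi_{n/k}$ is onto, and $\dim B_m=\frac nm\prod_j\beta_m(r_j)$.
\item $A$ is a Koszul algebra, and
\begin{equation}\label{hilb}
\dim A_m=\frac nm\sum_{w_1,\ldots,w_{e-1}\in\mathfrak S_{m-1}}\ \prod_{j=1}^e\beta_m\big(r_j-\des w_{j-1}^{-1}-\des w_j\big),
\end{equation}
where $w_0$ and $w_e$ are the identity.
\item $J$ is generated by $J_3$, whose dimension is
\[
c_{n/k}=\frac n3\Big(\big[M(r_1)\cdots M(r_e)\big]_{11}-\prod_j\tbinom{r_j+2}2\Big),\qquad
M(r)=\begin{pmatrix}\binom{r+2}2&\binom{r+1}2\\[2pt] \binom{r+1}2&\binom r2\end{pmatrix}.
\]
A minimal presentation of $B$ therefore has $n^2-\frac n2\prod_j(r_j+1)$ quadratic relations, $c_{n/k}$ cubic relations, and no others. One has $c_{n/k}=0$ if and only if no $n_a$ equals $3$.
\item Let $\ell^+$ (resp., $\ell^-$) be the greatest number of consecutive $2$'s immediately after (resp., before) a $3$ in $n_1,\ldots,n_g$, and put $\ell=\min(\ell^+,\ell^-)$; if there is no $3$, put $\ell=0$. Then $\Tor_i^A(B,\CC)_m=0$ for $m>i+\ell+2$.
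\item If $\ell=0$, in particular if $X_{n/k}$ is $E^g$ or $S^gE$, then $J$ has a linear resolution as a right $A$-module, and
\[
P_B(s,t):=\sum_{i,m\ge0}\dim\Tor^B_i(\CC,\CC)_m\,s^it^m=\frac{s}{(1+s)H_A(-st)-H_B(-st)}\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Proposition~\ref{gen}. (2) Theorem~\ref{koszul}. (3) Theorem~\ref{cubic}. (4) Corollary~\ref{reg}. (5) Theorem~\ref{poincare}.
\end{proof}

Part (1) is a preliminary step. By \cite[Cor.~2.8 and Thm.~3.2]{CKS} it makes $X_{n/k}$ a closed subvariety of $\operatorname{Proj}_{nc}(Q_{n,k}(E,\tau))$. The substance of the theorem is in the other parts.

The hypothesis in (5) cannot simply be dropped: the resolution of $J$ is not linear for $n/k=[2,2,3,2,2]$ and $\tau=0$ (\S\ref{counter}). We do not determine $P_B$ when $\ell>0$, and we do not claim that the bound in (4) is then optimal.

\subsection{Special cases}
\subsubsection{}
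Suppose $X_{n/k}=E^g$, that is, all $n_a\ge3$. Then all $r_j\le1$. By \eqref{crs} below, exactly $\binom m3$ elements of $\mathfrak S_{m-1}$ have $\des w=\des w^{-1}=1$. Hence
\[
\dim A_m=n\sum_Im^{g-2|I|}\binom m3^{|I|},\qquad c_{n/k}=n\sum_{I\ne\varnothing}3^{g-2|I|},
\]
where $I$ runs over the subsets of $\{a\mid n_a=3\}$ with no two consecutive elements. For $21/8=[3,3,3]$ there are $196$ cubic relations. For $8/3=[3,3]$ there are $16$, and
\[
P_B(s,t)=\frac{(1+st)^4}{(1-st)^4-16s^2t^3}\,.
\]

\subsubsection{}
If $n/k=[3,2,\ldots,2]$, then $\bfr=(1,k)$, $H_A=(1-t)^{-n}$, and $c_{n/k}=\frac16k(k+1)(2k+1)$. This number was found in \cite[Lem.~7.7]{CKS} when $\tau$ does not have order two.

\subsection{Review of earlier results}
The case $k=1$ is treated by Artin, Tate, and Van den Bergh for $n=3$ \cite{ATV}, by Smith and Stafford for $n=4$ \cite{SS}, and by Tate and Van den Bergh in general \cite{TV}. Gallego and Purnaprajna study the Koszul property for commutative coordinate rings of elliptic ruled surfaces, among them $S^2E$ \cite{GP}. For $k>1$ the closest work is \cite{CKS}.

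We use one substantial fact about the elliptic algebras themselves: if $\tau$ has infinite order in $E$, then $Q_{n,k}(E,\tau)$ has Hilbert series $(1-t)^{-n}$ \cite[Thm.~1.1]{CKS4}.

Several ideas are borrowed. The function $f_0$ in \S\ref{sec.gen} is, up to normalization, Odesskii's kernel for the duality between $n/k$ and $n/(n-k)$ \cite[\S1.3]{Od}. Equation \eqref{exch} is a form of the $R$-operator of Shibukawa and Ueno \cite{SU}. The filtration in Proposition~\ref{filt} imitates the Gordon filtration of a shuffle algebra \cite{FHHSY}. Lemma~\ref{segre} is a relative version of the theorem of Backelin and Fr\"oberg on Segre products \cite{BF}, for an operation resembling Sullivant's toric fiber product \cite{Sul}. The formula for $P_B$ has the shape familiar from work of L\"owfall and Roos on local rings; see \cite{Lof}.

\subsection{The organization of this paper}
Section~\ref{sec.gen} realizes $B_m^*$ as a space of theta functions on $(E^m)^e$. The graded dual of $A$ turns out to consist of sections of sheaves on $(S^mE)^e$ built from a single sheaf $\cK_m$ on $S^mE\times S^mE$, which is studied in Section~\ref{sec.K}. Section~\ref{sec.co} proves a local Koszul property for such sheaves. They have no cohomology in degrees strictly between $0$ and $m-1$, and Section~\ref{sec.A} shows that this suffices to pass to global sections. Section~\ref{sec.rel} treats the cubic relations, and Section~\ref{sec.res} the higher syzygies.

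\section{Generators for $B(X_{n/k},\sigma',\cL'_{n/k})$}\label{sec.gen}

\subsection{Notation and results from \cite{CKS}}
For $z\in\CC^g$ set $z_0=z_{g+1}=0$, and put
\[
x_a=z_a-z_{a-1}\quad(1\le a\le g+1),\qquad t_j=z_a\quad\text{if }j(a)\le j<j(a+1).
\]
The sheaf $\cL_{n/k}$ on $E^g$ is given by the divisor $\sum_a\{x_a=0\}+\sum_j\{t_j=0\}$. The group $\Sigma=\Sigma_{n/k}$ is the group of permutations of the $x_a$ that preserve $j(a)$. The automorphism $\sigma$ is translation by $(\tau_1,\ldots,\tau_g)$, and the formulas in \cite[\S3.1]{CKS} give
\begin{equation}\label{tau}
\tau_0=\tau_{g+1}=0,\qquad \tau_{a+1}-2\tau_a+\tau_{a-1}=(n_a-2)(\tau_a-h),\qquad h:=-n\tau.
\end{equation}
By \cite[Thm.~3.2 and Cor.~3.6]{CKS}, $B=B(E^g,\sigma,\cL_{n/k})^\Sigma$, and $\Sigma$ acts trivially in degree one.

\subsection{A kernel function}
Let $\theta$ be the odd theta function with simple zeros exactly at $\Lambda$. For $i\in\ZZ$ and $y\in\CC^e$ define
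\[
f_i(z;y)=\prod_{a=1}^{g+1}\theta(y_{j(a)}-x_a)\prod_{j=1}^{e-1}\theta(y_j-y_{j+1}+t_j+ih).
\]
The linear parts of the arguments define a map $\iota:\ZZ^g\oplus\ZZ^e\to\ZZ^{g+e}$. It embeds each summand as a primitive sublattice. The two images are orthogonal because $\sum y_{j(a)}x_a=\sum(y_j-y_{j+1})t_j$. The induced form on $\ZZ^g$ is $\sum n_az_a^2-2\sum z_az_{a+1}$, of determinant $n$. Hence the induced form on $\ZZ^e$,
\[
q_\bfr(y)=\sum_jr_jy_j^2+\sum_j(y_j-y_{j+1})^2,
\]
also has determinant $n$. The isogeny $\iota:E^g\times E^e\to E^{g+e}$ has a kernel of order $n^2$, which projects injectively to each factor.

By orthogonality, the multipliers (factors of automorphy) of $f_i$ in $z$ do not depend on $y$, and conversely. Let $U_i$ be the $n$-dimensional space of entire functions of $y$ with the multipliers of $f_i$. By \eqref{tau} there is $\delta\in\CC^e$ with $\delta_{j(a)}=\tau_a-\tau_{a-1}$ and $\delta_{j+1}-\delta_j=\tau_a-h$ for $j(a)\le j<j(a+1)$. Then $f_i(z;y)=f_0(\sigma^iz;y+i\delta)$. Consequently $B_m$ is the space of $\Sigma$-invariant entire functions of $z$ with the multipliers of
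\[
F_m(z;\bfy)=\prod_{i=0}^{m-1}f_i(z;y_{i1},\ldots,y_{ie}).
\]
Here $\bfy=(y_{ij})$ is an $m\times e$ matrix, with columns $\bfy_1,\ldots,\bfy_e$.

\subsection{Preliminary results}

\begin{lemma}\label{trace}
Let $H$ be the space of sections of an ample invertible sheaf on an abelian variety, and let $\Xi$ be a finite group of translations preserving that sheaf. Suppose $\Xi$ acts projectively on a finite-dimensional space $W$ so that the action on $W\otimes H$ is linear. Then $\dim(W\otimes H)^\Xi=\dim W\dim H/|\Xi|$, and $W$ is spanned by the contractions of $(W\otimes H)^\Xi$ with $H^*$.
\end{lemma}

\begin{proof}
A non-zero translation has trace zero on $H$, by the holomorphic Lefschetz formula. This gives the dimension. The contractions span a $\Xi$-stable subspace $W'$ with $(W'\otimes H)^\Xi=(W\otimes H)^\Xi$, so $\dim W'=\dim W$.
\end{proof}

For $y,y'\in\CC^m$ put
\[
\gamma_t(y,y')=\prod_{i=0}^{m-1}\theta(y_i-y'_i+t+ih).
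\]
For $Z\in S^mE$ let $\widetilde Z\subseteq E^m$ be the scheme-theoretic fiber over $Z$. Its points are the orderings of $Z$. On $\widetilde Z\times\widetilde Z'$, the functions $t\mapsto\gamma_t$ form a family of sections of one invertible sheaf of degree $m$ on $E$. Let $\Theta$ be the space of all its sections. We say that a family \textsf{spans} $\Theta$ if no non-zero functional on $\Theta$ kills it.

\begin{lemma}\label{span}
If the points $y'_i-ih$ are distinct in $E$, then for every $Z$ the restriction of $\gamma$ to $\widetilde Z\times\{y'\}$ spans $\Theta$.
\end{lemma}

\begin{proof}
The case $m=1$ is clear. If $m=2$, every functional is a multiple of evaluation at some $t$. On the curve $y_0+y_1=\Sum(Z)$, with coordinate $y_0$, the two zeros of $\gamma_t$ add up to $\Sum(Z)+y_0'-y_1'+h\ne\Sum(Z)$. So $\gamma_t$ does not vanish on $\widetilde Z$.

Let $m\ge3$ and $p\in Z$. Setting $y_0=p$ and using induction, we see that a functional killing the family is a multiple of evaluation at $y'_0-p$. Setting $y_{m-1}=p$, we see that it is a multiple of evaluation at $y'_{m-1}-(m-1)h-p$. These points differ, so the functional is zero.
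\end{proof}

The substitution $(y,y')\mapsto(-y',-y)$ preserves $\gamma_t$. It lets us interchange the two sets of variables, here and in Section~\ref{sec.K}.

\begin{proposition}\label{gen}
The functions $F_m(-;\bfy)$ span $B_m$, and $\dim B_m=\frac nm\prod_j\beta_m(r_j)$. In particular, $B$ is generated in degree one.
\end{proposition}

\begin{proof}
Write $y_{ij}=\bar y_{ij}+c_j$ with $\sum_i\bar y_{ij}=0$. As a function of $(z,c)$, $F_m$ is the pullback along $\iota$ of
\[
\bigotimes_j\Pi_j^{\otimes r_j}\otimes\bigotimes_j\Pi'_j,\qquad \Pi_j(x)=\prod_i\theta(x+\bar y_{ij}),\quad\Pi_j'(x)=\gamma_x(\bar\bfy_j,\bar\bfy_{j+1}).
\]
This is a section of a fixed external product of $g+e$ invertible sheaves of degree $m$.

Take $\bar\bfy$ general. By Lemma~\ref{span}, permuting column $j+1$ while fixing column $j$ makes $\Pi'_j$ span its $m$-dimensional space. It does not change any $\Pi_l$. By descending induction on $j$, permuting columns makes $\bigotimes\Pi'_j$ span the full tensor product. As $\bar\bfy$ varies, the $\Pi_j$ are independent general sections, up to scalars. So the displayed sections span the space of all $\Sigma$-invariant sections, whose dimension is $m^{e-1}\prod\beta_m(r_j)$.

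That space is $(B_m\otimes H)^{\ker\iota}$, where $H$ is the space of sections of a sheaf of class $mq_\bfr$ on $E^e$. Since $\dim H=nm^e$, Lemma~\ref{trace} gives both assertions.
\end{proof}

Taking $m=1$, we see that $f_i$ identifies $V^*$ with $U_i$. The dual of $V^{\otimes m}\to B_m$ then identifies
\begin{equation}\label{Bdual}
B_m^*=\operatorname{span}\{F_m(z;-)\mid z\in\CC^g\}\subseteq U_0\otimes\cdots\otimes U_{m-1}.
\end{equation}

\section{The sheaves $\cK_m$ on $S^mE\times S^mE$}\label{sec.K}

\subsection{Symmetric powers of $E$}
All maps given by addition of divisors are denoted by $\pi$. They are finite and flat. For an invertible sheaf $N$ on $E$, let $N^{(m)}$ be the descent of $N^{\boxtimes m}$ to $S^mE$. Its cohomology is the graded symmetric power $S^mH^*(E,N)$. Put $\cO(a)=\cO_E(a\cdot0)^{(m)}$. The sheaf $\cO(1)$ is ample, and it restricts to $\cO(1)$ on $\PP:=\Sum^{-1}(0)\cong\PP^{m-1}$.

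Translation of divisors gives an \'etale Galois cover $\nu:\PP\times E\to S^mE$ with group $E[m]$. It is the base change along $\Sum$ of multiplication by $m$. Thus $\nu_*\cO$ is the sum of the $m^2$ sheaves $\xi^{(m)}=\Sum^*\xi$ with $\xi^m\cong\cO_E$.

\subsection{Definitions}
Let $\cT_m$ be the direct image on $S^mE\times S^mE$ of the invertible sheaf on $E^m\times E^m$ with the multipliers of $\gamma_0$. For $0\le i\le m-2$ consider the equation
\begin{equation}\label{exch}
\theta(u)\theta(u'+h)\,s_i'F=\theta(u')\theta(u-h)\,s_iF+\theta(h)\theta(u+u')\,F.
\end{equation}
Here $u=y_i-y_{i+1}$, $u'=y'_i-y'_{i+1}$, the operator $s_i$ swaps $y_i$ and $y_{i+1}$, and $s'_i$ swaps $y_i'$ and $y'_{i+1}$.

Every $\gamma_t$ satisfies \eqref{exch}. To check this we may take $m=2$. Both sides are then theta functions of order two in $t$ with the same multipliers. They agree at $t=y_0'-y_0$ and $t=y_0'-y_1$, and in general these two points do not form the divisor of such a function.

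Let $\cK_m\subseteq\cT_m$ be the subsheaf of solutions of all the equations \eqref{exch}. It is coherent and saturated. Over a general point, a solution is determined by its values with the ordering on one side held fixed. Changing $h$ by a period only introduces exponential factors, so if $h\in\Lambda$ we take $h=0$. Then \eqref{exch} says $s_iF=s_i'F$.

The spaces $\Theta^*$ form a bundle of rank $m$ pulled back along $\Sum\times\Sum$. Applying functionals to $\gamma$ maps this bundle to $\cK_m$. By Lemma~\ref{span}, the map to $\cT_m$ is injective on fibers outside codimension two. So it is an isomorphism onto a saturated subsheaf $\cK^0_m\subseteq\cK_m$. Comparing ranks gives $\cK_m^0=\cK_m$ for $m\le2$.

A bar will denote restriction to a power of $\PP$. The equations \eqref{exch} do not involve the centers of mass $c,c'$ of $y,y'$, so
\begin{equation}\label{product}
(\nu\times\nu)^*\cK_m\cong\bar\cK_m\boxtimes\cN,\qquad\text{where $\cN$ is invertible of class }m(c-c')^2.
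\end{equation}
The same holds for $\cK_m^0$, and $\bar\cK^0_m\cong\cO^{\oplus m}$.

\subsubsection{A convention on indices}
The index $i$ could start at any integer instead of $0$. This twists $\cK_m$ and $\cK^0_m$ by $\xi^{(m)}\boxtimes(\xi^{-1})^{(m)}$ for some $\xi\in\Pic^0(E)$, and affects none of our statements. We suppress the starting index. In a tensor product of graded pieces, each factor starts where the preceding one stops, so our graded coalgebras are, strictly speaking, $\ZZ$-indexed. With this convention there are coassociative inclusions $\cK_{m+m'}\subseteq\pi_*(\cK_m\boxtimes\cK_{m'})$, and likewise for $\cK^0$.

\subsection{Direct images of $\cK_m$}

\begin{lemma}\label{lower}
If $a,b\ge1$, then $h^0(\cK_m(a,b))\ge\dim S^m\CC^{ab+a+b}$. The same holds after twisting by $\xi^{(m)}\boxtimes\xi'^{(m)}$ with $\xi,\xi'\in\Pic^0(E)$.
\end{lemma}

\begin{proof}
Take $n/k=[2^{a-1},3,2^{b-1}]$, where exponents denote repetition, and take $\tau=-h/n$. Then $\bfr=(a,b)$ and $n=ab+a+b$. By \eqref{product}, Lemma~\ref{trace}, and Proposition~\ref{gen},
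\[
h^0(\cK_2(a,b))=\tfrac n2(a+1)(b+1)=\dim B_2=\tbinom{n+1}2.
\]
So \eqref{Bdual} gives $B_2^*=H^0(\cK_2(a,b))$. The definition of $\cK_m$ now gives $A_m^*=H^0(\cK_m(a,b))$.

If $\tau$ has infinite order, then $Q_{n,k}(E,\tau)\to A$ is a surjection of quadratic algebras that is bijective in degree two, by \cite[Thm.~1.1]{CKS4}. It is therefore an isomorphism, and $\dim A_m=\dim S^m\CC^n$. The relations of $A$ have constant dimension and vary holomorphically with $\tau$. Hence $\dim A_m$ is upper semicontinuous, and the inequality holds for all $\tau$. Since $q_\bfr$ is non-degenerate, the twisted sheaves are translates of $\cK_m(a,b)$.
\end{proof}

Let $p$ denote the first projection from $S^mE\times S^mE$ or from $\PP\times\PP$.

\begin{proposition}\label{filt}
Let $\deg N=b\ge0$ and $\cG=p_*\big(\cK_m\otimes(\cO\boxtimes N^{(m)})\big)$. Then $\cG$ has a filtration with one quotient
\[
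\pi_*\big(N_0^{(l_0)}\boxtimes\cdots\boxtimes N_b^{(l_b)}\big)
\]
for each sequence of non-negative integers with $l_0+\cdots+l_b=m$. The invertible sheaves $N_i$ may depend on the sequence; $N_0$ has degree $0$ and the others have degree $1$.
\end{proposition}

\begin{proof}
A local section $F$ of $\cG$ is a theta function of order $b+1$ in each $y'_i$. If $b=0$, then $F=\varphi(y)\gamma_t$ with $t$ determined by $N$, and \eqref{exch} says that $\varphi$ is symmetric. This proves the case $b=0$.

Let $b\ge1$. Write $F|_l$ for the result of putting $y'_i=ih$ for all $i<l$, and let $\cG^l=\{F\mid F|_l=0\}$. Then $0=\cG^0\subseteq\cdots\subseteq\cG^m\subseteq\cG^{m+1}:=\cG$.

Putting $u'=-h$ in \eqref{exch} shows that $F|_l$ is symmetric in $y_0,\ldots,y_{l-1}$. It still satisfies \eqref{exch} for $i\ge l$. If $F\in\cG^{l+1}$ and $l<m$, then $F|_l$ vanishes on $y'_l=lh$. By \eqref{exch} it then vanishes on $y_i'=lh$ for every $i\ge l$. Division by $\prod_{i\ge l}\theta(y_i'-lh)$ gives injections
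\begin{equation}\label{inj}
\cG^{l+1}/\cG^l\hookrightarrow\pi_*\big(\cO_{S^lE}(1)\boxtimes\cG'\big)\qquad(0\le l\le m),
\end{equation}
where $\cG'$ is a sheaf of the same kind with parameters $m-l$ and $b-1$.

Twist by $\cO(a)$ with $a\ge1$. By induction on $b$, the spaces of sections of the targets have total dimension
\[
\sum_l\dim S^l\CC^{a+1}\cdot\dim S^{m-l}\CC^{(a+1)(b-1)+a}=\dim S^m\CC^{ab+a+b}.
\]
By Lemma~\ref{lower}, each map \eqref{inj} is bijective on sections for all $a\ge1$. It is therefore an isomorphism.
\end{proof}

We need the following identity of Carlitz, Roselle, and Scoville \cite{CRS}; see also \cite{Pet}. For $a,b\ge0$,
\begin{equation}\label{crs}
\beta_m(ab+a+b)=\sum_{w\in\mathfrak S_{m-1}}\beta_m(a-\des w)\,\beta_m(b-\des w^{-1}).
\end{equation}

\begin{corollary}\label{split}
The sheaf $\cK_m$ has rank $m!$ and is flat over each factor. If $m\ge2$ and $b\in\ZZ$, then $R^qp_*\bar\cK_m(0,b)=0$ for $0<q<m-1$, and
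\[
p_*\bar\cK_m(0,b)\cong\bigoplus_{w\in\mathfrak S_{m-1}}\cO_\PP(-\des w)^{\oplus m\beta_m(b-\des w^{-1})}.
\]
The summand for the identity permutation is $p_*\bar\cK^0_m(0,b)$.
\end{corollary}

\begin{proof}
For $b\ge0$, the sheaf $p_*\cK_m(0,b)$ is locally free of rank $(b+1)^m$. This gives flatness over the first factor and, since $\cO(1)$ has top self-intersection $1$, the rank. Symmetry gives flatness over the second factor.

Let $b\ge0$ and $\bar\cG=p_*\bar\cK_m(0,b)$. By \eqref{product}, $\bar\cG\boxtimes\cV$ is a sum of $m^2$ sheaves $\nu^*\cG$ with $\cG$ as in Proposition~\ref{filt}. Here $\cV$ is the direct image on $E$ of an invertible sheaf of class $m((c-c')^2+bc'^2)$, and has rank $m(b+1)$. So $\bar\cG$ is locally free. If $b=0$, it is trivial of rank $m$.

Let $b\ge1$, and twist by $\nu^*(\cO(a)\otimes\xi^{(m)})$ for general $\xi\in\Pic^0(E)$. Put $n'=ab+a+b$. If $a\ge0$, the twist of $\cV$ has only $H^0$, of dimension $m^2n'$. If $a<0$, it has only $H^1$, which is non-zero. By Proposition~\ref{filt}, the twist of $\bar\cG\boxtimes\cV$ has only $H^0$, of dimension $m^4\dim S^m\CC^{n'}$, if $a\ge0$, and only $H^m$ if $a<0$.

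Hence no $\bar\cG(a)$ has cohomology in a degree $0<q<m-1$. By Horrocks' criterion \cite[Ch.~I, \S2]{OSS}, or Grothendieck's theorem if $m=2$, $\bar\cG$ is a sum of invertible sheaves. Moreover, $h^0(\bar\cG(a))$ is $m\beta_m(n')$ for $a\ge0$ and zero for $a<0$. Now \eqref{crs} identifies the summands. The subsheaf $p_*\bar\cK_m^0(0,b)$ is trivial of rank $m\beta_m(b)$, so it is the trivial part.

Finally, fix any $b$ and take $a\gg0$. Compute $H^q(\bar\cK_m(a,b))$ using the second projection and what has just been proved. It vanishes for $0<q<m-1$, and also for $q=0$ if $b<0$. Serre's theorem gives the remaining assertions.
\end{proof}

\subsection{Factorization}
Call divisors $Z'$ and $Z''$ \textsf{separated} if no point of $Z'$ differs from a point of $Z''$ by $0$ or $\pm h$.

\begin{lemma}\label{factor}
Over the set of separated pairs in $S^{m'}E\times S^{m''}E$, the natural map
\[
(\pi\times1)^*\cK_{m'+m''}\longrightarrow(1\times\pi)_*(\cK_{m'}\boxtimes\cK_{m''})
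\]
is an isomorphism.
\end{lemma}

\begin{proof}
The map restricts $F$ to the orderings of $Z'+Z''$ in which $Z'$ comes first. Every ordering is reached from these by swapping a point of $Z'$ with an adjacent point of $Z''$, repeatedly. For such a swap, solve \eqref{exch} for $s_iF$. The resulting operator is linear over symmetric functions. It preserves holomorphy, because $\theta(u-h)\ne0$ and its numerator vanishes on $u'=0$. Thus the map is injective. Moreover, a solution whose restriction is divisible by a symmetric function is itself divisible by that function, so the image is saturated. Both sheaves are torsion-free of rank $(m'+m'')!$, and the result follows.
\end{proof}

\section{Coalgebras over an affine curve}\label{sec.co}

\subsection{Linear comodules}
Let $K$ be a connected graded coalgebra over $\CC$, and let $M$ be a graded right comodule. We call the internal degree the \textsf{weight}. Let $\Omega(M)$ be the cobar complex, with $M\otimes K_+^{\otimes l}$ in degree $l$. We say that $M$ is \textsf{$d$-linear} if $M_m=0$ for $m<d$ and $H^l\Omega(M)$ is concentrated in weight $d+l$. In weight $d+c$ this asks for exactness in degrees $l<c$.

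If $M$ is $d$-linear, then the coaction $M\to M_d\otimes K$ is injective and its cokernel is $(d+1)$-linear. The coalgebra $K$ is Koszul exactly when its quotient comodule $K_+$ is $1$-linear.

\subsection{Relative Segre products}
Let $C\subset E$ be an affine open set and put $R_m=\cO(S^mC)$. Then $R=\bigoplus R_m$ is the symmetric coalgebra on $R_1$, which is Koszul. A \textsf{$C$-structure} on a coalgebra or comodule is an $R_m$-module structure on its weight-$m$ component, for each $m$, such that the structure maps from weight $m+m'$ are linear over $R_{m+m'}\to R_m\otimes R_{m'}$. For objects with $C$-structures put
\[
(M\circ G)_m=M_m\otimes_{R_m}G_m.
\]
If $K$ and $G$ are coalgebras and $M$ is a $K$-comodule, then $K\circ G$ is a coalgebra and $M\circ G$ is a comodule over it.

For an $R_d$-module $L$, define a $G$-comodule with $C$-structure by
\[
(\partial_LG)_m=(L\otimes R_m)\otimes_{R_{d+m}}G_{d+m}\qquad(m\ge0).
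\]
Call $G$ \textsf{admissible} if each $G_m$ is flat over $R_m$ and every $\partial_LG$ is $0$-linear.

\begin{lemma}\label{segre}
Let $K$ and $G$ be admissible. If $M$ is a $d$-linear $K$-comodule with $C$-structure, then $M\circ G$ is $d$-linear over $K\circ G$.
\end{lemma}

\begin{proof}
We prove the required exactness in weight $d+c$ by induction on $c$, for all $d$ and $M$, and for both orders of $K$ and $G$. Let $M'$ be the cokernel of $M\to M_d\otimes K$. By flatness, the sequence
\[
0\to M\circ G\to(M_d\otimes K)\circ G\to M'\circ G\to0
\]
is exact. The induction hypothesis applies to $M'$, which is $(d+1)$-linear. So it suffices to treat the middle term.

If $d=0$, the middle term is cofree. This settles the case $d=0$ for the given $c$. In general the middle term is $K\circ\partial_{M_d}G$, with weights shifted by $d$. It is covered by the case $d=0$ with $K$ and $G$ interchanged.
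\end{proof}

\begin{proposition}\label{adm}
The coalgebra $K=\bigoplus_mH^0(S^mC\times S^mC,\cK_m)$ is admissible for each of its two $C$-structures.
\end{proposition}

\begin{proof}
By symmetry we need only treat the first structure. Flatness is part of Corollary~\ref{split}.

For $L=R_d$, the weight-$c$ part of $\Omega(\partial_LK)$ is a complex in degrees $0,\ldots,c$. Its terms are finitely generated over $R_d\otimes R_c\otimes R_{d+c}$ and flat over $R_d\otimes R_c$. Suppose its fibers over the closed points of $S^dC$ are exact below degree $c$. Repeated use of \cite[Thm.~22.5]{Mat} then shows that it is exact below degree $c$ with $R_d$-flat cokernels, so it stays exact there after tensoring with any $L$. We may therefore take $L$ to be the residue field of a divisor $Z_0$. Let $\Omega$ be the resulting complex of flat $R_c$-modules.

Suppose $Z\in S^cC$ can be written as $Z'+Z''$ with $Z''\ne0$ separated from $Z_0+Z'$. We claim that $\Omega$ becomes acyclic over the completed local ring at $Z$. Over that ring its terms decompose according to the distribution of $Z$ among the tensor factors. Call the first factor that receives a point of $Z''$ the \textsf{marked} factor. Filter by the total weight up to and including the marked factor, and then by the number of later factors. The associated graded differential either splits an earlier factor, or splits off from the marked factor an initial piece containing no point of $Z''$.

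By Lemma~\ref{factor}, the marked factor is the tensor product of its part away from $Z''$, which may have weight zero, and its part at $Z''$. By coassociativity, the associated graded complex is a sum of flat base changes of complexes
\[
\big[\partial_LK\to\partial_LK\otimes K\to\partial_LK\otimes K_+\otimes K\to\cdots\big]\otimes(\text{fixed factors}),
\]
taken in a fixed weight. The bracket is the augmented cobar resolution of $\partial_LK$, which is acyclic. This proves the claim.

If $Z$ has no such decomposition, each of its points differs from a point of $Z_0$ by $ih$ for some $|i|\le c$. So the cohomology of $\Omega$ is supported at finitely many closed points of the smooth $c$-dimensional variety $S^cC$. After localizing at one of them, $\Omega\cong R\Gamma_{\mathfrak m}\Omega$. Flat modules have local cohomology only in degree $c$, so $\Omega$ is exact below degree $c$. (This last step is the acyclicity argument of Peskine and Szpiro.)
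\end{proof}

\begin{corollary}\label{local}
Put $G^{(1)}=R$ and $G^{(e)}=K\circ G^{(e-1)}$, the product being taken over the second $C$-structure of $K$. Give $G^{(e)}$ the first $C$-structure of $K$. Then every $G^{(e)}$ is admissible and Koszul.
\end{corollary}

\begin{proof}
This holds for $R$, since $\partial_LR$ is cofree. For the induction step, flatness is clear. Apply Lemma~\ref{segre} to $G^{(e)}_+=K\circ G^{(e-1)}_+$, and to $\partial_LG^{(e)}=(\partial_LK)\circ G^{(e-1)}$ with weights shifted by $d$.
\end{proof}

\section{The quadratic algebra $A$}\label{sec.A}

\subsection{The sheaves $\cF_m$}
For any sequence $\bfr=(r_1,\ldots,r_e)$ of non-negative integers, define a sheaf on $(S^mE)^e$ by
\[
\cF_m=\cO(r_1,\ldots,r_e)\otimes\bigotimes_{j=1}^{e-1}{\rm pr}_{j,j+1}^*\cK_m.
\]
Define $\cF^0_m$ in the same way from $\cK_m^0$. By flatness it is a subsheaf of $\cF_m$. We obtain coalgebras
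\[
D^0=\bigoplus_mH^0(\cF_m^0)\ \subseteq\ D=\bigoplus_mH^0(\cF_m).
\]
Call an affine open set $C\subset E$ \textsf{small} if the sheaf $\cO_E(1\cdot0)$ is trivial on it. Every finite subset of $E$ lies in a small open set. The sections of $\cF$ over a small $C$ form the coalgebra $G^{(e)}$.

\begin{proposition}\label{cohom}
Let $\rho:(S^mE)^e\to S^mE$ be the first projection. Let $\lambda\ge0$ be the minimum of $q_\bfr$ on the real hyperplane $y_1=1$.
\begin{enumerate}
\item $R^q\rho_*\cF_m=0$ for $0<q<m-1$.
\item $\nu^*\rho_*\cF_m$ is a direct summand of $\cE\boxtimes\cV$, where $\cE$ is a sum of sheaves $\cO_\PP(c)$ with $c\le r_1$, and $\cV$ is semistable of slope $m\lambda$.
\item If $\bfr\ne0$, then $\lambda>0$ and $H^q(\cF_m)=0$ for $0<q<m-1$. Moreover, $\dim D_m$ is the right-hand side of \eqref{hilb}, with $n=\det q_\bfr$.
\end{enumerate}
The same holds for $\cF_m^0$, keeping only the term of \eqref{hilb} in which every $w_j$ is the identity.
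\end{proposition}

\begin{proof}
By \eqref{product}, the pullback of $\cF_m$ to $\PP^e\times E^e$ is $\bar\cF_m\boxtimes\cN$, with $\cN$ of class $mq_\bfr$. Push $\bar\cF_m$ forward one factor at a time, starting from the last. By flatness and Corollary~\ref{split}, at each step the direct image on the last remaining factor is a sum of invertible sheaves, and there are no higher direct images in degrees $0<q<m-1$. The final direct image is $\cE$, and $h^0(\cE)$ is $m^{e-1}$ times the sum in \eqref{hilb}.

The sheaf $\cN$ is ample on the fibers of the first projection $E^e\to E$. Let $\cV$ be its direct image. After an isogeny that makes the first coordinate $q_\bfr$-orthogonal to the others, $\cV$ becomes a sum of copies of one invertible sheaf. So $\cV$ is semistable, of slope $m\lambda$. This proves (1) and (2). If $\bfr\neq0$, then $\cN$ is ample with $nm^e$ independent sections, and (3) follows from Lemma~\ref{trace} applied to $E[m]^e$. The proof for $\cF^0_m$ is the same.
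\end{proof}

\subsection{Passing to global sections}
Assume $\bfr\ne0$. By a \textsf{sheaf comodule} we mean coherent sheaves $\cM_m$ on products $Y_m$ of symmetric powers of $E$, with a coaction $\cM_{m+m'}\to\pi_*(\cM_m\boxtimes\cF_{m'})$ along addition maps $Y_m\times(S^{m'}E)^e\to Y_{m+m'}$.

\begin{lemma}\label{global}
The coalgebra $D$ is Koszul. Let $\cM$ be a sheaf comodule whose sections over every small $C$ are $d$-linear. If $H^q(\cM_m)=0$ for $0<q<m-d-1$, then $M=\bigoplus H^0(\cM_m)$ is $d$-linear over $D$.
\end{lemma}

\begin{proof}
We prove the assertion about $M$ in weight $m$, assuming it in smaller weights and assuming that $D$ is Koszul in weights $\le m-d$. First take $\cM=\cF_+$ and $d=1$. The hypotheses hold by Corollary~\ref{local} and Proposition~\ref{cohom}, and the second assumption is part of the induction. This case proves that $D$ is Koszul, so the second assumption then holds in general.

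The cobar complex of sheaves on $Y_m$ is exact below degree $m-d$, so its hypercohomology vanishes there. In the hypercohomology spectral sequence, $E_1^{l,q}$ is the sum of the spaces
\[
H^{q_0}(\cM_{m_0})\otimes H^{q_1}(\cF_{m_1})\otimes\cdots\otimes H^{q_l}(\cF_{m_l}),\qquad\textstyle\sum m_i=m,\quad\sum q_i=q.
\]
The row $q=0$ is the weight-$m$ part of $\Omega(M)$.

Consider a row $q>0$, and call a factor \textsf{high} if $q_i>0$. Splitting a high factor either lowers the total weight of the high factors, or preserves that weight and raises their number. Filter by these two quantities. In the associated graded complex the high factors are inert. The runs of other factors give cobar complexes of $M$ and of $D$, in weights covered by our assumptions.

Now count contributions to the total degree $l+q$. A run of weight $m'$ has cohomology only in degree $m'$, or in degree $m'-d$ if it contains the factor from $\cM$. A high factor from $\cF$ contributes $1+q_i\ge m_i$, by Proposition~\ref{cohom}. A high factor from $\cM$ contributes $q_0\ge m_0-d-1$. Hence $E_2^{l,q}=0$ when $q>0$ and $l+q<m-d-1$. For $l<m-d$, no differential can therefore hit $E_2^{l,0}$, and $E_2^{l,0}=E_\infty^{l,0}=0$.
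\end{proof}

\begin{theorem}\label{koszul}
Let $\bfr$ be the sequence attached to $n/k$. Then $D^0=B^*$ and $D=A^*$. In particular, $A$ is Koszul and \eqref{hilb} holds.
\end{theorem}

\begin{proof}
Being Koszul, $D$ is the quadratic subcoalgebra of $\bigoplus_m U_0\otimes\cdots\otimes U_{m-1}$ determined by $D_2$. The function $F_m(z;-)$ is the product of the $\gamma_{t_j}(\bfy_j,\bfy_{j+1})$ and of symmetric functions of the columns, so it lies in $D_m^0$. By \eqref{Bdual} and the dimension formulas in Propositions~\ref{gen} and~\ref{cohom}, $D^0_m=B_m^*$. Finally, $D_2=D_2^0=B_2^*$, so $D=A^*$.
\end{proof}

\section{Relations for $B(X_{n/k},\sigma',\cL'_{n/k})$}\label{sec.rel}

Over a general point $(Z,Z')$, the fiber of $\cK_m$ is a space of functions on pairs of orderings. The fiber of $\cK^0_m$ consists of the functions $\mu\circ\gamma$ with $\mu\in\Theta^*$. A \textsf{window} of such a function is obtained by fixing all entries of the orderings outside three consecutive positions.

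\begin{lemma}\label{window}
Let $\phi$ lie in a general fiber of $\cK_m$. If all its windows lie in the corresponding fibers of $\cK^0_3$, then $\phi$ lies in the fiber of $\cK^0_m$.
\end{lemma}

\begin{proof}
We may assume that $m\ge4$, and we use induction on $m$. Fix an ordering $y$ of $Z$, and write $Z'=\{p_0,\ldots,p_{m-1}\}$. Let $\Theta_a$ and $\Theta^b$ be the hyperplanes in $\Theta$ of sections vanishing at
\[
v_a=p_a-y_0\qquad\text{and}\qquad v^b=p_b-y_{m-1}-(m-1)h,
\]
respectively. By induction there is a functional $\mu_a$ on $\Theta_a$ with $\phi(y,y')=\mu_a(\gamma(y,y'))$ whenever $y_0'=p_a$. Similarly there is $\mu^b$ on $\Theta^b$ for the orderings with $y'_{m-1}=p_b$. If $a\ne b$, then $\mu_a$ and $\mu^b$ agree on $\Theta_a\cap\Theta^b$, by Lemma~\ref{span}. Subtracting $\mu\circ\gamma$, where $\mu$ extends $\mu_0$ and $\mu^1$, we may assume that $\mu_0=0$ and $\mu^1=0$.

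Let $a,b\ge2$ be distinct. The evaluations at $v_0,v^1,v_a,v^b$ are linearly independent on $\Theta$. For $m\ge5$ this holds because the points are distinct. For $m=4$ we also use $2y_0+2y_3\ne\Sum(Z)$, which shows that they are not the zeros of a section.

The common restriction of $\mu_a$ and $\mu^b$ to $\Theta_a\cap\Theta^b$ kills the two distinct hyperplanes cut out by $\Theta^1$ and $\Theta_0$, so it is zero. Thus $\mu_a$ kills both $\Theta_a\cap\Theta^1$ and $\Theta_a\cap\Theta^b$, whence $\mu_a=0$. In the same way $\mu^b=0$. Lastly, $\mu_1$ kills $\Theta_1\cap\Theta^2$ and $\Theta_1\cap\Theta^3$, so it is zero too. Therefore $\phi(y,-)=0$, and so $\phi=0$.
\end{proof}

\begin{theorem}\label{cubic}
The ideal $J$ is generated by $J_3$, and $\dim J_3=c_{n/k}$. This number is zero if and only if no $n_a$ equals $3$.
\end{theorem}

\begin{proof}
Let $F\in D_m$ annihilate the ideal generated by $J_3$. Equivalently, $F$ lies in $D_3^0$ as a function of any three consecutive rows of $\bfy$. We must show that $F$ is a section of $\cF_m^0$.

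The sheaf $\cF_m/\cF_m^0$ is torsion-free. Indeed, it is filtered by twists of sheaves
\[
\cK^0_m\otimes\cdots\otimes\cK_m^0\otimes(\cK_m/\cK_m^0)\otimes\cK_m\otimes\cdots\otimes\cK_m.
\]
A torsion-free sheaf embeds locally in a free one, so by flatness it remains torsion-free when a further factor $\cK_m$ is attached. It therefore suffices to work over a general point $(Z_1,\ldots,Z_e)$.

The fiber there is $W_1\otimes\cdots\otimes W_{e-1}$, where $W_j$ is the fiber of $\cK_m$ at $(Z_j,Z_{j+1})$. Fix $j$ and orderings $\bfy_j,\bfy_{j+1}$. As the other columns run through all orderings, the functionals $\bigotimes_{l\ne j}{\rm ev}(\bfy_l,\bfy_{l+1})$ span the dual of $\bigotimes_{l\ne j}W_l$. This follows by working outward from $j$, since an element of $W_l$ is determined by its values with one ordering fixed. For the same reason, a tensor is determined by its values as a function on tuples of orderings.

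Our hypothesis thus says that restricting every factor of $F$ to a window at the same three positions gives an element of the tensor product of the fibers of $\cK_3^0$. Applying the functionals above, we see that every contraction of $F$ to $W_j$ has all its windows in $\cK^0_3$. By Lemma~\ref{window}, every such contraction lies in the fiber of $\cK_m^0$. This holds for each $j$, so $F$ lies in the fiber of $\cF_m^0$.

For $m=3$, the sum in \eqref{hilb} is the stated entry of the matrix product. So $\dim J_3=\dim A_3-\dim B_3=c_{n/k}$. A non-zero term with $w_j\neq1$ exists if and only if $r_j,r_{j+1}\ge1$. This happens for some $j$ if and only if some $n_a$ equals $3$.
\end{proof}

\section{Resolutions over $A$ and $B$}\label{sec.res}

\subsection{The regularity of $B$ over $A$}

\begin{proposition}\label{trunc}
Let $d\ge2$ and $r_e\ge1$. Suppose that for each $j<e$ either $r_j=0$ or $r_{j+1}<d$. Then the quotient comodule $D^0_{\ge d}$ is $d$-linear over $D$.
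\end{proposition}

\begin{proof}
We use induction on $e$. If $e=1$, then $D^0=D$, and truncations of a Koszul coalgebra are linear. Let $e\ge2$, and mark with a prime the objects attached to $(r_2,\ldots,r_e)$.

\smallskip\noindent\textit{Step 1: a resolution on $E$.}
Put $\Gamma_m=\Sum_*\rho_*\cF'_m$ and $\Gamma^0_m=\Sum_*\rho_*\cF'^0_m$. By Proposition~\ref{cohom}(2), these are semistable of slope $\lambda/m$, where $\lambda>0$ is independent of $m$.

Consider graded sheaves on $E$ whose weight-$m$ component is zero or semistable of slope $\lambda/m$. They form an abelian category. It is closed under convolution $\cS*\cS'={\rm add}_*(\cS\boxtimes\cS')$, and the higher direct images under ${\rm add}$ vanish. Indeed, the Fourier--Mukai transform preserves semistability, changes slope $\lambda/m$ to $-m/\lambda$, and turns derived convolution into tensor product \cite{Muk,Pol}. We put the skyscraper sheaf at $0$ in weight zero as the unit.

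The functor $H^0$ is exact and faithful on this category, and it turns $*$ into $\otimes$. It sends the coalgebra $\Gamma$ to $D'$, and the comodule $\Gamma^0_{\ge d}$ to $D'^0_{\ge d}$. The latter is $d$-linear by induction. Repeatedly embedding a comodule $N$ of lowest weight $i$ in $N_i*\Gamma$, we obtain an exact sequence of comodules
\begin{equation}\label{resol}
0\to\Gamma^0_{\ge d}\to\cS_d*\Gamma\to\cS_{d+1}*\Gamma\to\cdots,
\end{equation}
with $\cS_i$ of weight $i$.

\smallskip\noindent\textit{Step 2: restoring the first column.}
Let $\cG_m^0\subseteq\cG_m$ be the direct images of $\cK^0_m(r_1,0)\subseteq\cK_m(r_1,0)$ on the second factor. Then $\cG^0_m=\Sum^*\cW_m$, where $\cW_m$ is semistable of slope $\ge0$ by Proposition~\ref{cohom}(2) and symmetry. By \eqref{product} and Corollary~\ref{split}, $\cG_m/\cG_m^0$ is locally free, and on each fiber of $\Sum$ it is a sum of sheaves $\cO(-a)$ with $a\ge1$. It is zero if $r_1=0$.

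The functor $\Phi(N)=\bigoplus_mH^0(E,\cW_m\otimes N_m)$ is exact on our category. The coproduct of $\cK^0$ gives maps ${\rm add}^*\cW_{m+m'}\to\cW_m\boxtimes\cW_{m'}$. So $\Phi$ sends $\Gamma$-comodules to comodules over $\Phi(\Gamma)$, which is a subcoalgebra of $D$. Moreover, $\Phi(\Gamma^0_{\ge d})=D^0_{\ge d}$. In view of \eqref{resol}, it remains to show that $\Phi(\cS_i*\Gamma)$ is $i$-linear over $D$ for each $i\ge d$.

\smallskip\noindent\textit{Step 3: linearity of the terms.}
Define a sheaf comodule by
\[
\cM_m=\cK_m(r_1,0)\otimes(\Sum^*\cS_i\boxtimes\cF'_{m-i})\quad\text{on}\quad S^mE\times S^iE\times(S^{m-i}E)^{e-1}.
\]
The second argument of $\cK_m$ is the sum of the divisors in the second and third factors. Over a small $C$ this comodule is $K\circ(L\otimes G^{(e-1)})$ for an $R_i$-module $L$. It is $i$-linear by Lemma~\ref{segre}.

Push $\cM_m$ forward to $S^iE\times S^{m-i}E$, first along the last $e-2$ factors and then along the first. By flatness and Proposition~\ref{cohom}, there are no higher direct images in degrees $0<q<m-i-1$, and the direct image is
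\[
\pi^*\cG_m\otimes(\Sum^*\cS_i\boxtimes\rho_*\cF'_{m-i}).
\]

Consider the quotient obtained by replacing $\cG_m$ with $\cG_m/\cG^0_m$. If it is non-zero, then $r_1>0$, so $r_2<i$. Let $m>i$. On a fiber $\PP^{i-1}\times\PP^{m-i-1}$ of $\Sum\times\Sum$, the quotient is a sum of sheaves $\cO(-a,c-a)$ with $a\ge1$ and $c\le r_2$. Such a sheaf is acyclic if $a<i$. If $a\ge i$, then both degrees are negative, so its cohomology lies in degree $m-2\ge m-i$. Hence the quotient has no cohomology below degree $m-i$. If $m=i$, it has no sections, because $i\ge2$.

Now consider the subsheaf obtained from $\cG_m^0$. On the same fibers it has cohomology only in degrees $0$ and $m-i-1$. Its direct image on $E\times E$ is ${\rm add}^*\cW_m\otimes(\cS_i\boxtimes\Gamma_{m-i})$. The cohomology of this sheaf is that of $\cW_m\otimes(\cS_i*\Gamma_{m-i})$, which is semistable of positive slope.

Therefore $\bigoplus H^0(\cM_m)=\Phi(\cS_i*\Gamma)$, and $H^q(\cM_m)=0$ for $0<q<m-i-1$. The identification respects coactions, since it is induced by $\cK^0\subseteq\cK$. Lemma~\ref{global} completes the proof.
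\end{proof}

\begin{corollary}\label{reg}
$\Tor_i^A(B,\CC)_m=0$ for $m>i+\ell+2$.
\end{corollary}

\begin{proof}
If $r_j,r_{j+1}\ge1$, then $j$ comes from an entry $n_a=3$ that is followed by exactly $r_{j+1}-1$ consecutive $2$'s. So Proposition~\ref{trunc} applies with $d=\ell^++2$. The substitution $\bfy_j\mapsto-\bfy_{e+1-j}$ identifies the pair $(D,D^0)$ with the pair for the reversed sequence, so we may also take $d=\ell^-+2$. By Theorem~\ref{koszul}, the right $A$-module $B_{\ge\ell+2}$ has a linear resolution. The quotient $B/B_{\ge\ell+2}$ is filtered by trivial modules of degrees $<\ell+2$, and $A$ is Koszul. The result follows.
\end{proof}

\subsection{The Poincar\'e series of $B$}

\begin{theorem}\label{poincare}
If $\ell=0$, then $J$ has a linear resolution over $A$, and $P_B$ is given by the formula in Theorem~\ref{main}(5).
\end{theorem}

\begin{proof}
For $q\ge1$ put $T_q=\Tor_q^A(B,\CC)=\Tor_{q-1}^A(J,\CC)$. The ideal $J$ is zero below degree three, so Corollary~\ref{reg} shows that $T_q$ is concentrated in degree $q+2$. This is the first assertion.

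Tensor $B$ with the linear resolution of the trivial left $A$-module. We get a complex $L_\bullet$ of free left $B$-modules, with $L_q$ generated in degree $q$. Its homology is $\CC$ for $q=0$ and the trivial module $T_q$ for $q\ge1$.

Place the minimal $B$-resolution of $T_q$ so that it begins in homological degree $q$. It admits a chain map to $L_\bullet$ inducing the identity on $T_q$. Indeed, its $p$-th term is generated in degrees $\ge q+p+2$. The obstruction to extending the map to that term lies in $H_{q+p-1}(L_\bullet)$, which vanishes in those degrees.

The cone of the sum of these maps is a free resolution of $\CC$. It is minimal, because in homological degree $l$ the source is generated in degrees $\ge l+2$ and the target in degree $l$. Writing $T(s,t)=\sum_{q\ge1}\dim T_q\,s^qt^{q+2}$, we obtain
\[
P_B=\frac1{H_A(-st)}+s\,T\,P_B.
\]
The Euler characteristic of $L_\bullet$ gives $1+s^2T=H_B(-st)/H_A(-st)$. Eliminating $T$ yields the formula.
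\end{proof}

\subsection{A resolution that is not linear}\label{counter}
Let $n/k=15/11=[2,2,3,2,2]$ and $\tau=0$, so that $\bfr=(3,3)$. The algebra $A$ is commutative and $\dim A_2=120$, so it is the polynomial ring on $15$ variables. The variety $X_{n/k}$ is a $\PP^2\times\PP^2$-bundle over $E$. By Proposition~\ref{gen} its Hilbert polynomial is $\frac{15}m\binom{m+2}3^2$, which takes the value $-5$ at $m=-3$. Kodaira vanishing then gives $H^5(X_{n/k},(\cL'_{n/k})^{-3})\ne0$. Hence $B$ has Castelnuovo--Mumford regularity at least $3$ over $A$, and the resolution of $J$ is not linear.

\end{document}
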